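# The spectrum of the antiperiodic dynamical six-vertex model by spin counting and Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Niccoli's theorem on the antiperiodic dynamical six-vertex transfer matrix. It covers the characterization of the eigenvalues, their simplicity, and the explicit left and right eigenvectors, for all parameters for which the statement is defined. A count of flipped spins gives the separated bases and the Sklyanin measure. Cramer's rule, applied to the quadratic equations, produces the eigenvectors. No separated representation of the Yang–Baxter algebra is needed. The argument also extends the spectral statement to coinciding inhomogeneities.

## 1. The theorem

Let $\theta(u)=\theta_1(u|\omega)$ be the odd Jacobi theta function, with zero set $\Gamma=\pi\mathbb Z+\pi\omega\mathbb Z$. Fix an odd $N$ and complex numbers $\eta,\xi_1,\dots,\xi_N$. Put

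$$
R(u|\tau)=\begin{pmatrix}\theta(u+\eta)&0&0&0\\0&b(u|\tau)&c(u|\tau)&0\\0&c(u|-\tau)&b(u|-\tau)&0\\0&0&0&\theta(u+\eta)\end{pmatrix},
$$

where $b(u|\tau)=\theta(u)\theta(\tau+\eta)/\theta(\tau)$ and $c(u|\tau)=\theta(\eta)\theta(\tau+u)/\theta(\tau)$. The monodromy matrix is

$$
R_{0N}\Big(\lambda-\xi_N\Big|\tau+\eta\sum_{j<N}\sigma^z_j\Big)\cdots R_{01}(\lambda-\xi_1|\tau)=\begin{pmatrix}*&B(\lambda|\tau)\\C(\lambda|\tau)&*\end{pmatrix}_0 .
$$

For $\sigma\in\{\pm1\}^N$ let $\tau_\sigma=-\frac\eta2\sum_n\sigma_n$. Define operators on $V=(\mathbb C^2)^{\otimes N}$ by

$$
\langle\sigma|\mathcal B(\lambda)=\langle\sigma|B(\lambda|\tau_\sigma),\qquad
\langle\sigma|\mathcal C(\lambda)=\langle\sigma|C(\lambda|\tau_\sigma),\qquad T=\mathcal B+\mathcal C .
$$

These are the operators of [N] on its space $\bar{\mathbb D}$, with $|\sigma\rangle$ standing for $|\sigma\rangle\otimes|\tau_\sigma\rangle$. On covectors, $\mathcal C$ raises the number of down spins by one and $\mathcal B$ lowers it by one. On vectors the roles are reversed. We write $\Uparrow$ and $\Downarrow$ for the all-up and all-down configurations, and set

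$$
\mathsf d(\lambda)=\prod_n\theta(\lambda-\xi_n),\qquad \mathsf a(\lambda)=\mathsf d(\lambda+\eta),\qquad \Delta_n=\mathsf a(\xi_n)\,\mathsf d(\xi_n-\eta).
$$

**Hypothesis.** We assume

$$
\tfrac12\eta,\ \tfrac32\eta,\ \dots,\ \tfrac N2\eta\notin\Gamma,\qquad \xi_i-\xi_j\notin\Gamma\ \ (i\ne j),\qquad \xi_i-\xi_j-\eta\notin\Gamma\ \ (\text{all }i,j).\tag{H}
$$

This says only that no denominator in the model or in the theorem vanishes. The condition on the $\xi_i$ is printed in [N] for $i<j$ only. The formulas there divide by every $\mathsf d(\xi_n-\eta)$, so they require the symmetric form, which is the one stated in [LNT].

**Theta functions.** Let $\nu=\sum_n\xi_n-N\eta/2$, and let $\Theta$ be the space of entire functions satisfying

$$
f(\lambda+\pi)=(-1)^Nf(\lambda),\qquad f(\lambda+\pi\omega)=(-e^{-2i\lambda-i\pi\omega})^Ne^{2i\nu}f(\lambda).
$$

It contains every product $\prod_{n=1}^N\theta(\lambda-z_n)$ with $\sum z_n=\nu$. By the argument principle, a nonzero $f\in\Theta$ has $N$ zeros modulo $\Gamma$, and their sum is congruent to $\nu$.

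For $h\in\{0,1\}^N$ put $|h|=\sum h_n$ and $\xi_n^{(h_n)}=\xi_n-h_n\eta$. By (H), these $N$ points are distinct modulo $\Gamma$, and their sum $\nu+(N/2-|h|)\eta$ is not congruent to $\nu$. Hence

$$
f\in\Theta,\quad f(\xi_n^{(h_n)})=0\ \text{ for all }n\quad\Longrightarrow\quad f=0.\tag{1}
$$

Taking $h=\mathbf 0$ shows that $\Theta$ is exactly the $N$-dimensional class of functions used in [N]:

$$
f(\lambda)=\sum_n\frac{\theta(\lambda-\xi_n+N\eta/2)}{\theta(N\eta/2)}\prod_{j\ne n}\frac{\theta(\lambda-\xi_j)}{\theta(\xi_n-\xi_j)}\,f(\xi_n).
$$

Choose a basis $\vartheta_1,\dots,\vartheta_N$ of $\Theta$ and put

$$
D_h=\det\big[\vartheta_j(\xi_n^{(h_n)})\big]_{n,j}.
$$

By (1), $D_h\neq0$. Up to a factor independent of $h$, this is the weight $\det\Theta^{(\mathbf h)}$ of [N], namely $\theta(\sum z_n-\nu)\prod_{i<j}\theta(z_i-z_j)$ at $z_n=\xi_n^{(h_n)}$. Indeed, in each variable this product and $\det[\vartheta_j(z_n)]$ lie in $\Theta$ and share $N-1$ zeros, hence all $N$.

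Finally, as in [N], define

$$
\langle h|=\langle\Uparrow|\prod_n\Big(\frac{\mathcal C(\xi_n)}{\mathsf d(\xi_n-\eta)}\Big)^{h_n},\qquad
|h\rangle=\prod_n\Big(\frac{\mathcal C(\xi_n-\eta)}{\mathsf d(\xi_n-\eta)}\Big)^{1-h_n}|\Downarrow\rangle .
$$

An eigenvector means a common eigenvector of all $T(\lambda)$, so an eigenvalue is a function $t(\lambda)$.

**Theorem 1** ([N, Theorem 2.3]). *Assume (H). A function $t$ is a right eigenvalue of $T$, or equivalently a left one, if and only if $t\in\Theta$ and*

$$
t(\xi_n)\,t(\xi_n-\eta)=\Delta_n\qquad(1\le n\le N).\tag{2}
$$

*The corresponding right and left eigenspaces are one-dimensional, spanned by*

$$
|t\rangle=\sum_hD_h\prod_n\Big(\frac{t(\xi_n)}{\mathsf d(\xi_n-\eta)}\Big)^{h_n}|h\rangle,\qquad
\langle t|=\sum_hD_h\prod_n\Big(\frac{t(\xi_n)}{\mathsf a(\xi_n)}\Big)^{h_n}\langle h| .\tag{3}
$$

One-dimensionality of the eigenspaces is what "simple spectrum" means in [N]. Diagonalizability is not asserted there or here.

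## 2. Earlier proofs and what is new

Felder and Schorr [FS] obtained the quadratic equations from a representation of the elliptic quantum group by difference operators.

Niccoli [N] proved Theorem 1 by Sklyanin's separation of variables. After establishing commutativity and the quantum determinant, he uses the exchange relations to pseudo-diagonalize a diagonal entry of the monodromy matrix. He then computes the actions of $\mathcal B$ and $\mathcal C$ on both bases, derives the measure, and solves a system of discrete Baxter equations. Levy-Bencheton, Niccoli and Terras [LNT] extended this scheme to twisted and half-period-shifted models, which I do not treat.

The simplest earlier approach I know to results of this type is that of Maillet and Niccoli [MN], who generate a separated basis with the operators $T(\xi_n)$ themselves. I borrow this idea. They treat vertex models, and obtain the basis property either for generic parameters or by comparison with Sklyanin's basis. Here the first route would give less than Theorem 1, and the second would bring back the exchange relations.

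The proof below replaces the whole separation-of-variables construction by two elementary arguments.

1. **Spin counting.** It takes at least $N$ transfer matrices to turn $\Downarrow$ into $\Uparrow$. This observation gives both bases, their orthogonality and the measure, for every parameter allowed by (H). A similar count identifies them with $\langle h|$ and $|h\rangle$.
2. **Cramer's rule.** Subtracting (2) from its operator version gives a linear system. Its determinant is an operator whose nonzero columns and rows are the eigenvectors.

Apart from the commutativity of $T$, no exchange relation is used, and the action of $\mathcal B(\lambda)$, $\mathcal C(\lambda)$ or $T(\lambda)$ on the separated bases is never computed. To my knowledge this proof is new, as is Theorem 2 on coinciding inhomogeneities.

The lattice arguments of Section 4 are standard and are included to make the proof complete. The commutativity argument is Baxter's, and the inversion argument adapts that of Frahm and Karaiskos [FK]. A scalar relative of the Cramer argument is used to derive orthogonality relations in [GMN, CGL]. Algebraically, our determinant is the Bezoutian of (2), and Step 1 is an explicit case of duality for complete intersections [SS], though none of that theory is needed.

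The only results quoted without proof are Baxter's star–triangle relation and classical facts about theta functions.

## 3. Proof of Theorem 1

Put $X_n=T(\xi_n)$, $Y_n=T(\xi_n-\eta)$ and $\Pi=\prod_n\mathsf a(\xi_n)$. By (H), $\Pi$ and all $\Delta_n$ are nonzero. We use multi-index notation such as $X^h=\prod_nX_n^{h_n}$, and write $\mathbf 1=(1,\dots,1)$. The following facts are proved in Section 4.

**Lemma.**

- **(a)** *Every matrix entry of $T(\lambda)$ lies in $\Theta$.*
- **(b)** $\langle\Uparrow|X_N\cdots X_1=\Pi\langle\Downarrow|$ *and* $X_N\cdots X_1|\Uparrow\rangle=\Pi|\Downarrow\rangle$.
- **(c)** *The operators $T(\lambda)$ commute.*
- **(d)** $X_nY_n=\Delta_n\,\mathrm{Id}$.

### Step 1. A resolution of the identity

Let $\varphi(Z)=\langle\Uparrow|Z|\Downarrow\rangle$. Each transfer matrix changes the number of down spins by one, so

$$
\varphi\text{ vanishes on every product of fewer than }N\text{ transfer matrices.}\tag{4}
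$$

Define covectors and vectors

$$
\alpha_h=\langle\Uparrow|X^h,\qquad \beta_h=Y^{\mathbf 1-h}|\Downarrow\rangle .
$$

In $\alpha_h\beta_k=\varphi(X^hY^{\mathbf 1-k})$, the index $n$ contributes one transfer matrix if $h_n=k_n$. Otherwise it contributes a scalar, either $1$ or $X_nY_n=\Delta_n$. By (4),

$$
\alpha_h\beta_k=0\qquad(h\ne k).
$$

It remains to find $g_h=\alpha_h\beta_h=\varphi\big(\prod_jT(\xi_j^{(1-h_j)})\big)$. Let $h$ and $k$ differ only at the index $n$. Put

$$
f(\lambda)=\varphi\Big(T(\lambda)\prod_{j\ne n}T(\xi_j^{(1-h_j)})\Big),
$$

and let $D(\lambda)$ be the determinant $D_h$ with its $n$th point replaced by $\lambda$. Both functions lie in $\Theta$. They take the following values, where the zeros of $f$ come from (d) and (4).

| $\lambda$ | $\xi_j^{(h_j)},\ j\ne n$ | $\xi_n^{(h_n)}$ | $\xi_n^{(k_n)}$ |
|---|---|---|---|
| $f(\lambda)$ | $0$ | $g_k$ | $g_h$ |
| $D(\lambda)$ | $0$ | $D_h$ | $D_k$ |

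By (1), $D_hf-g_kD=0$. The last column then gives $D_hg_h=D_kg_k$. Since $g_{\mathbf 1}=\Pi$ by (b), it follows that

$$
D_hg_h=\Pi D_{\mathbf 1}\ne0\qquad\text{for all }h.\tag{5}
$$

As $\dim V=2^N$, the $\alpha_h$ and $\beta_h$ are biorthogonal bases, and

$$
\sum_hD_h\,\beta_h\alpha_h=\Pi D_{\mathbf 1}\,\mathrm{Id}.\tag{6}
$$

### Step 2. Necessity and simplicity

Let $t$ be a right or left eigenvalue. By (a) it lies in $\Theta$, and by (d) it satisfies (2). Write $x_n=t(\xi_n)$ and $y_n=t(\xi_n-\eta)=\Delta_n/x_n$.

A right eigenvector $v$ satisfies $\alpha_hv=x^h\langle\Uparrow|v$, and a left eigenvector $w$ satisfies $w\beta_h=y^{\mathbf 1-h}\,w|\Downarrow\rangle$. So (6) gives

$$
v\ \propto\ \sum_hD_h\,x^h\,\beta_h,\qquad w\ \propto\ \sum_hD_h\prod_n\Big(\frac{x_n}{\Delta_n}\Big)^{h_n}\alpha_h .\tag{7}
$$

In particular, both eigenspaces have dimension at most one.

### Step 3. Existence

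Let $t\in\Theta$ satisfy (2), and define $x_n,y_n$ as above. By (a) we may write

$$
T(\lambda)-t(\lambda)=\sum_j\vartheta_j(\lambda)Z_j .
$$

Since $D_{\mathbf 0}\neq0$, the $Z_j$ are linear combinations of the $X_n-x_n$. They therefore lie in the commutative unital algebra generated by $T$. Subtracting (2) from (d) gives, for every $n$,

$$
0=Y_n(X_n-x_n)+x_n(Y_n-y_n)=\sum_j\big(\vartheta_j(\xi_n)Y_n+\vartheta_j(\xi_n-\eta)x_n\big)Z_j .
$$

This is a square homogeneous linear system over a commutative ring. By multilinearity in the rows, its determinant is

$$
E=\det\big[\vartheta_j(\xi_n)Y_n+\vartheta_j(\xi_n-\eta)x_n\big]_{n,j}=\sum_hD_h\,x^h\,Y^{\mathbf 1-h}.
$$

Multiplying the system by the adjugate matrix gives $EZ_j=0$ for all $j$. Thus

$$
T(\lambda)E=ET(\lambda)=t(\lambda)E .
$$

By (4) and (5), $\varphi(E)=D_{\mathbf 0}g_{\mathbf 0}\ne0$. Hence $E|\Downarrow\rangle$ and $\langle\Uparrow|E$ are nonzero right and left eigenvectors with eigenvalue $t$.

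### Step 4. The explicit form

Expand $\alpha_h=\langle\Uparrow|X^h$ using $T=\mathcal B+\mathcal C$. The term containing only $\mathcal C$'s has $|h|$ down spins, and every other term has fewer. On the other hand, (b) and (d) show that $\alpha_h$ is a multiple of $\langle\Downarrow|Y^{\mathbf 1-h}$, which has no component with fewer than $|h|$ down spins. The other terms therefore sum to zero.

Likewise, in $\beta_h=Y^{\mathbf 1-h}|\Downarrow\rangle$ the term containing only $\mathcal C$'s has $|h|$ down spins, and every other term has more. But $\beta_h$ is a multiple of $X^h|\Uparrow\rangle$, which has no component with more than $|h|$.

Thus, for any ordering of the factors $\mathcal C$,

$$
\alpha_h=\prod_n\mathsf d(\xi_n-\eta)^{h_n}\,\langle h|,\qquad \beta_h=\prod_n\mathsf d(\xi_n-\eta)^{1-h_n}\,|h\rangle .
$$

Substituting into (7) gives (3), up to a nonzero constant. ∎

## 4. Proof of the Lemma

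### Heights

Encode $\sigma$ by the path $\ell$ with $\ell_0=-\frac12\sum_n\sigma_n$ and $\ell_n=\ell_{n-1}+\sigma_n$. Then $\ell_N=-\ell_0$. Extend to all $n\in\mathbb Z$ by $\ell_{n+N}=-\ell_n$ and $\xi_{n+N}=\xi_n$. The basis of $V$ is now indexed by all antiperiodic paths with steps $\pm1$. Their heights lie in $\mathbb Z+\frac12$ and satisfy $|\ell_n|\le N/2$.

In $\langle\ell|T(\lambda)|m\rangle$, spin conservation forces the auxiliary spin after site $n$ to be $m_n-\ell_n$. The dynamical argument at site $n$ is $\eta\ell_{n-1}$. Hence

$$
\langle\ell|T(\lambda)|m\rangle=\prod_{n=1}^NW^{\ell_{n-1}\,\ell_n}_{m_{n-1}\,m_n}(\lambda-\xi_n),\tag{8}
$$

where $W^{pq}_{rs}(u)$ is the entry of $R(u|\eta p)$ in row $(s-q,\,q-p)$ and column $(r-p,\,s-r)$. It is zero unless these four differences are all $\pm1$. For such admissible heights, writing $[p]=\theta(\eta p)$, we have

$$
W^{pq}_{rs}(u)=\begin{cases}\theta(u+\eta),&p\ne s,\\ \theta(u)\,[r]/[p],&q\ne r,\\ \theta(\eta)\,\theta\big(\eta p+(p-q)u\big)/[p],&p=s,\ q=r.\end{cases}\tag{9}
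$$

The three cases are mutually exclusive. In particular, for admissible heights,

$$
W^{pq}_{rs}(0)=\theta(\eta)\,\delta_{qr},\qquad W^{pq}_{rs}(-\eta)=\theta(\eta)\,\delta_{ps}\,(q-p)(r-p)\frac{[r]}{[p]}.\tag{10}
$$

The weights are unchanged when all four heights are negated. So the product (8) may be taken over any $N$ consecutive sites, and the model is invariant under cyclic relabelling.

### Proof of (a)

Each weight in (9) is a constant times $\theta(u+\eta\kappa)$, with $\kappa=1$, $0$ and $p(p-q)$ respectively. In all three cases

$$
\kappa=\tfrac12+\tfrac14(p^2-q^2)-\tfrac14(r^2-s^2).
$$

Along the row (8) this telescopes to $\sum_n\kappa_n=N/2$. So each entry of $T$ is a constant times $\prod_n\theta(\lambda-\xi_n+\eta\kappa_n)$ with $\sum_n(\xi_n-\eta\kappa_n)=\nu$. It therefore lies in $\Theta$.

### Proof of (b)

There is exactly one path $\zeta^n$ with height $N/2$ at position $n$, since it must descend to $-N/2$ in $N$ steps. We have $\zeta^0=\zeta^{2N}=\Downarrow$ and $\zeta^N=\Uparrow$.

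By (10), $\langle\ell|T(\xi_n)|m\rangle$ vanishes unless $\ell_n=m_{n-1}$. In that case $\ell=\zeta^n$ if and only if $m=\zeta^{n-1}$. For this pair of paths, face $n$ has weight $\theta(\eta)$, and the other $N-1$ faces are of the first type in (9). Hence

$$
\langle\zeta^n|T(\xi_n)=\mathsf a(\xi_n)\langle\zeta^{n-1}|,\qquad T(\xi_n)|\zeta^{n-1}\rangle=\mathsf a(\xi_n)|\zeta^n\rangle .
$$

Apply the first relation for $n=N,\dots,1$ and the second for $n=N+1,\dots,2N$.

### Proof of (c)

Parts (c) and (d) are identities continuous in $\eta$. In proving them we may therefore assume that $\theta(\eta)\neq0$ and that $[p]\ne0$ for all $p\in\mathbb Z+\frac12$.

Fix paths $\ell,\ell'$, and let $H_n$ be the set of heights adjacent to both $\ell_n$ and $\ell'_n$. If some $H_n$ is empty, then $\ell\neq\ell'$ and $\langle\ell|T(\lambda)T(\mu)|\ell'\rangle$ vanishes identically, in agreement with (c) and (d). Otherwise define matrices

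$$
K_n(\lambda,\mu)_{rs}=W^{\ell_{n-1}\ell_n}_{\;r\;\;s}(\lambda-\xi_n)\,W^{\;r\;\;s}_{\ell'_{n-1}\ell'_n}(\mu-\xi_n)\qquad(r\in H_{n-1},\ s\in H_n),
$$

and $J_{rs}=\delta_{r,-s}$ for $r\in H_N$, $s\in H_0$. By (8),

$$
\langle\ell|T(\lambda)T(\mu)|\ell'\rangle=\operatorname{tr}P(\lambda,\mu),\qquad P=K_1\cdots K_NJ.\tag{11}
$$

Baxter's star–triangle relation [B], which is the entrywise form of the dynamical Yang–Baxter equation for $R$ [FV], states that

$$
\sum_sW^{pq}_{rs}(u)\,W^{rs}_{p'q'}(v)\,W^{qs'}_{sq'}(u-v)=\sum_{r'}W^{pr'}_{rp'}(u-v)\,W^{pq}_{r's'}(v)\,W^{r's'}_{p'q'}(u).
$$

With $(U_n)_{rs}=W^{\ell_n\,s}_{r\;\ell'_n}(\lambda-\mu)$ for $r,s\in H_n$, it reads

$$
K_n(\lambda,\mu)\,U_n=U_{n-1}\,K_n(\mu,\lambda).
$$

Sign symmetry gives $JU_0=U_NJ$, so $P(\lambda,\mu)U_0=U_0P(\mu,\lambda)$. By (10), $U_0$ is invertible for small $\lambda-\mu$. The two traces therefore agree there, and hence everywhere by analyticity.

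### Proof of (d)

Take $\mu=\lambda-\eta$ and put $\rho(u)=\theta(u+\eta)\theta(u-\eta)$. Define row vectors

$$
\gamma_n(s)=\delta_{\ell_n\ell'_n}\,\frac{s-\ell_n}{[\ell_n]}\qquad(s\in H_n),
$$

so that $\gamma_NJ=\gamma_0$. We claim that

$$
\gamma_{n-1}K_n=\delta_{\ell_{n-1}\ell'_{n-1}}\,\rho(\lambda-\xi_n)\,\gamma_n.\tag{12}
$$

Both sides vanish if $\ell_{n-1}\ne\ell'_{n-1}$. Otherwise the claim is that, for $q,q'$ adjacent to both $p$ and $s$,

$$
\sum_{r=p\pm1}\frac{r-p}{[p]}\,W^{pq}_{rs}(u)\,W^{rs}_{pq'}(u-\eta)=\delta_{qq'}\,\frac{s-q}{[q]}\,\rho(u).
$$

By sign symmetry we may take $q=p+1$. With $z=\eta p$, there are three cases.

- If $s=p+2$, then $q'=q$, and the only nonzero term is $\rho(u)/[q]$.
- If $s=p$ and $q'=p-1$, the two terms are $\pm\theta(\eta)\theta(u)\theta(z-u)/[p]^2$, and they cancel.
- If $s=p$ and $q'=q$, Weierstrass's three-term identity [WW] evaluates the sum as
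$$
\frac{\theta(\eta)^2\theta(z+u)\theta(z-u)-\theta(u)^2\theta(z+\eta)\theta(z-\eta)}{\theta(z)^2\,[q]}=-\frac{\rho(u)}{[q]} .
$$

This proves (12).

By cyclic symmetry it suffices to prove (d) for $n=N$, so set $\lambda=\xi_N$. Since $\prod_j\rho(\xi_N-\xi_j)=\Delta_N$, iterating (12) gives

$$
\gamma_0P=\delta_{\ell\ell'}\,\Delta_N\,\gamma_0 .
$$

By (10), $(K_N)_{rs}$ vanishes unless $\ell_N=r=\ell'_N$. In that case it depends on $s$ only through the factor $s-\ell_N$. So every row of $K_N$ is a multiple of $\gamma_N$, and every row of $P$ is a multiple of $\gamma_0$. Consequently $\gamma_0P=(\operatorname{tr}P)\gamma_0$.

If $\gamma_0\ne0$, we conclude that $\operatorname{tr}P=\delta_{\ell\ell'}\Delta_N$. If $\gamma_0=0$, then $P=0$ and $\ell\ne\ell'$, so the same equality holds. By (11), this is (d). ∎

## 5. Coinciding inhomogeneities

The proof of Theorem 1 is complete. The separated bases degenerate when two inhomogeneities meet, but the determinant of Step 3 has a useful limit. This gives the following extension. For a result of this kind for the homogeneous XXX chain, proved by other methods, see [MTV].

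**Theorem 2.** *Keep the first and third conditions of (H). Replace the second by the condition that any two $\xi_n$ congruent modulo $\Gamma$ are equal. Then $t$ is an eigenvalue if and only if $t\in\Theta$ and*

$$
F_t(\lambda)=t(\lambda)t(\lambda-\eta)-\mathsf a(\lambda)\mathsf d(\lambda-\eta)
$$

*vanishes at each $\xi_n$ to order at least its multiplicity in $(\xi_1,\dots,\xi_N)$. All right and left eigenspaces are one-dimensional.*

For the homogeneous chain, where all $\xi_n=0$, the condition reads

$$
t(\lambda)t(\lambda-\eta)=\theta(\lambda+\eta)^N\theta(\lambda-\eta)^N+O(\lambda^N).
$$

*Proof.* Replace the values $F(\xi_n)$ by the divided differences

$$
\partial_nF=\frac1{2\pi i}\oint\frac{F(\lambda)\,d\lambda}{(\lambda-\xi_1)\cdots(\lambda-\xi_n)},
$$

where the contour encloses all the $\xi_j$. These are continuous in $\xi$, and the stated vanishing condition is $\partial_1F_t=\dots=\partial_NF_t=0$. Translation by $\nu/N$ identifies $\Theta$ with a fixed space, so we may choose the $\vartheta_j$ to be continuous in $\xi$. Put

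$$
\Omega=\Pi\det\big[\partial_n\big(\vartheta_j(\lambda-\eta)\big)\big],
$$

$$
\sum_iA_i\otimes A_i'=\det\Big[\partial_n\big(\vartheta_j(\lambda)\,T(\lambda-\eta)\otimes1+\vartheta_j(\lambda-\eta)\,1\otimes T(\lambda)\big)\Big],
$$

with $A_i,A_i'$ in the algebra generated by $T$. We have $\Omega\ne0$. Indeed $\Pi\neq0$, and no nonzero element of $\Theta$ vanishes at all the $\xi_n-\eta$, counted with multiplicity, because their sum is $\nu-N\eta/2\not\equiv\nu$.

Under (H), passing from values to divided differences multiplies all our determinants by a common factor. So part (d), equation (6), and equation (5) at $h=\mathbf 0$ give, respectively,

$$
\partial_nF_T=0,\qquad \sum_iA_i|\Downarrow\rangle\langle\Uparrow|A_i'=\Omega\,\mathrm{Id},\qquad
\varphi\Big(\det\big[\partial_n\big(\vartheta_j(\lambda)T(\lambda-\eta)\big)\big]\Big)=\Omega .
$$

These three identities extend to the present parameters by continuity. Parts (a) and (c) were proved without any condition on the $\xi_n$.

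The first identity gives necessity. On an eigenvector with eigenvalue $t$, each $A_i$ and $A_i'$ acts by a scalar determined by $t$. The second identity therefore gives simplicity, as in Step 2.

Conversely, let $t\in\Theta$ satisfy $\partial_nF_t=0$ for all $n$. Apply Step 3 to the equations $\partial_n(F_T-F_t)=0$. It shows that

$$
E=\det\big[\partial_n\big(\vartheta_j(\lambda)T(\lambda-\eta)+\vartheta_j(\lambda-\eta)t(\lambda)\big)\big]
$$

satisfies $T(\mu)E=ET(\mu)=t(\mu)E$ for all $\mu$. Every term of $E$ that involves $t$ has degree less than $N$ in $T$. By (4) and the third identity, $\varphi(E)=\Omega\ne0$. Hence $E|\Downarrow\rangle$ and $\langle\Uparrow|E$ are nonzero eigenvectors. ∎

## References

[B] R. J. Baxter, *Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain II*, Ann. Phys. 76 (1973) 25.

[CGL] A. Cavaglià, N. Gromov, F. Levkovich-Maslyuk, *Separation of variables and scalar products at any rank*, arXiv:1907.03788.

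[FK] H. Frahm, N. Karaiskos, *Inversion identities for inhomogeneous face models*, arXiv:1407.6883.

[FS] G. Felder, A. Schorr, *Separation of variables for quantum integrable systems on elliptic curves*, J. Phys. A 32 (1999) 8001; arXiv:math/9905072.

[FV] G. Felder, A. Varchenko, *On representations of the elliptic quantum group $E_{\tau,\eta}(sl_2)$*, Comm. Math. Phys. 181 (1996) 741.

[GMN] N. Grosjean, J. M. Maillet, G. Niccoli, *On the form factors of local operators in the lattice sine-Gordon model*, J. Stat. Mech. (2012) P10006.

[LNT] D. Levy-Bencheton, G. Niccoli, V. Terras, *Antiperiodic dynamical 6-vertex model by separation of variables II: Functional equations and form factors*, arXiv:1507.03404.

[MN] J. M. Maillet, G. Niccoli, *On quantum separation of variables*, arXiv:1807.11572.

[MTV] E. Mukhin, V. Tarasov, A. Varchenko, *Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum*, Comm. Math. Phys. 288 (2009) 1.

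[N] G. Niccoli, *Antiperiodic dynamical 6-vertex model I: Complete spectrum by SOV, matrix elements of the identity on separate states and connections to the periodic 8-vertex model*, arXiv:1207.1928.

[SS] G. Scheja, U. Storch, *Über Spurfunktionen bei vollständigen Durchschnitten*, J. Reine Angew. Math. 278/279 (1975) 174.

[WW] E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927, Chapters XX–XXI.
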